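\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{Every graph has the half-integral\\ edge-Erd\H{o}s-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour (1986) proved that the graphs containing a fixed graph $J$ as a minor have the Erd\H{o}s-P\'osa property exactly when $J$ is planar. The edge version of this property fails for all non-planar graphs and for many planar ones, including some trees, and it is known to hold only for a few families of graphs $J$.

We prove that it holds for \emph{every} $J$ as soon as each edge may be used twice: every graph $G$ has either $k$ subgraphs with a $J$ minor such that no edge is in more than two of them, or a set $F$ of at most $f_J(k)$ edges such that $G-F$ has no $J$ minor. The same is true for subdivisions, also with prescribed branch vertices. This is the edge analogue of Thomas' conjecture on half-integral packings, whose vertex version is a theorem of Liu (2022).
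\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} showed that in a graph without $k$ vertex-disjoint cycles, $O(k\log k)$ vertices suffice to meet all cycles. The same holds with edges in place of vertices. In general, a class $\mathcal H$ has the \emph{edge-EP property} if for some function $f$, every graph without $k$ edge-disjoint subgraphs in $\mathcal H$ has a set of at most $f(k)$ edges meeting all such subgraphs. For the \emph{half-integral edge-EP property}, one only asks that no edge be in more than two of the $k$ subgraphs. The two \emph{vertex-EP properties} are defined in the same way. A \emph{$J$-expansion} is a graph with a $J$ minor.

For vertices there are two general theorems. Robertson and Seymour~\cite{RS5} proved that $J$-expansions have the vertex-EP property if and only if $J$ is planar. Thomas conjectured that the half-integral vertex-EP property holds for every $J$. This was proved by Liu~\cite{Liu}, even for subdivisions; see~\cite{PPTW} for another proof for minors.

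For edges, no comparable theorem was known. Raymond, Sau, and Thilikos~\cite{RST} proved the edge-EP property when $J$ consists of two vertices joined by parallel edges, and asked whether it holds for all planar $J$. It does when $J$ is a cycle~\cite{BHJ19,CJU}, when $J=K_4$~\cite{BH}, and for a few other small graphs~\cite{SU}. However, Bruhn, Heinlein, and Joos~\cite{BHJ21} showed that it fails for long ladders and for subcubic trees of large pathwidth, by means of a construction of bounded pathwidth called the \emph{condensed wall}. It also fails for walls of size at least $6\times4$ and for all subcubic graphs of large treewidth~\cite{BS1,BS2}. Cames van Batenburg, Joret, and Ulmer~\cite{CJU} single out the question of which graphs $J$ have the property as the main open problem in the area.

We show that all counterexamples, planar or not, disappear in the half-integral setting.

\begin{thm}\label{thm:edge}
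For every graph $J$, both the $J$-expansions and the subdivisions of $J$ have the half-integral edge-EP property.
\end{thm}

By the examples above, using edges twice cannot be avoided, even when $J$ is a tree. As far as we know, Theorem~\ref{thm:edge} is new even for planar $J$, and even with two replaced by a constant depending on $J$. It does not follow from Liu's theorem by passing to the line graph, because this loses the requirement that the paths of a single subdivision be internally vertex-disjoint. Dropping that requirement leads to immersions, for which we refer to~\cite{LiuImm}.

We prove a more general statement, in which an arbitrary set of vertices is declared to be scarce. Given sets $R_v\subseteq V(G)$ for $v\in V(J)$, a \emph{rooted $J$-subdivision} is a subdivision of $J$ in $G$ in which the branch vertex representing $v$ belongs to $R_v$, for every $v$. Throughout, a list of subgraphs may contain repetitions. (In Theorem~\ref{thm:edge} this makes no difference if $J$ has an edge, since one can double $k$.)

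\begin{thm}\label{thm:main}
For every simple graph $J$ there is a function $f$ such that the following holds for every simple graph $G$, all sets $R_v\subseteq V(G)$, every $W\subseteq V(G)$ and every $k\geq1$. Either there are $k$ rooted $J$-subdivisions such that each vertex of $W$ is in at most two of them, or some set of at most $f(k)$ vertices of $W$ meets all rooted $J$-subdivisions.
\end{thm}

The special case in which all vertices are scarce is the main result of~\cite{Liu}, and we use it in our proof.

\begin{thm}[Liu~\cite{Liu}]\label{thm:liu}
Theorem~\ref{thm:main} holds when $W=V(G)$.
\end{thm}

To deduce Theorem~\ref{thm:edge} for subdivisions, even for multigraphs, subdivide every edge of $G$ and of $J$ twice. Let $W$ be the set of new vertices of $G$, root the old vertices of $J$ at old vertices of $G$, and leave the new ones unrestricted. For expansions, recall that having a $J$ minor is equivalent to containing a subdivision of one of finitely many graphs, and add up their bounding functions.

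The same reduction preserves prescribed roots. In particular, if an instance of the $p$-disjoint paths problem remains solvable after deleting any $f(p,k)$ edges, then it has $k$ solutions using each edge at most twice. The condensed wall shows that there need not be two edge-disjoint solutions, already for $p=2$~\cite{BHJ21}.

Section~\ref{sec:sketch} outlines the proof, and Section~\ref{sec:tools} contains the lemmas about linkages that we need. In Section~\ref{sec:limit} we reduce Theorem~\ref{thm:main} to three claims and prove the first. The other two are proved in Sections~\ref{sec:thin} and~\ref{sec:thick}. Section~\ref{sec:open} lists some open problems.

\section{A sketch of the proof}\label{sec:sketch}

Call a rooted $J$-subdivision a solution, and suppose that no small subset of $W$ meets all solutions. Inside a part of $G$ with small boundary, a solution typically consists of a few disjoint paths. If we direct these paths and forget which start is joined to which end, we obtain a flow, and flows can be packed integrally. The price is a permutation of the ends. If the exchange is possible in many disjoint parts, then it can be carried out in some of them so that the permutations cancel. Thus a well-chosen solution can be replicated, disjointly on $W$, everywhere except near finitely many places.

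At each such place we consider a decreasing sequence of parts. If their boundaries stay bounded, then we find a long chain of layers in which the difficult portion of the solution can be put in any one layer, with a flow running through all the others. This is the situation in the condensed wall. Each of the $k$ solutions gets a layer of its own, where it may overlap the flows of the others, and so vertices of $W$ are used at most twice.

If the boundaries grow, we want to apply Theorem~\ref{thm:liu}. The obstacle is that it may return a hitting set of vertices outside $W$, which we cannot delete. We therefore let the solution fan out before we apply it. If this still yields a hitting set many times in a row, then we find a large well-linked set of vertices that no rerouting avoids. We show that such a set cannot exist (Lemma~\ref{lem:essential}).

To avoid a long hierarchy of constants, we carry out the argument in an ultraproduct. Several of the devices we use are borrowed. Making a chain of separations homogeneous and permuting the paths through it is standard in the study of linkages, see~\cite{RS21,FKMPW}. Choosing a linkage with the fewest edges outside a given subgraph is standard in irrelevant vertex arguments. The `places' above are akin to the infinite tangles of Diestel~\cite{Diestel}.

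\section{Rerouting linkages}\label{sec:tools}

Graphs in this section are finite and simple. A \emph{linkage} is a subgraph whose components are paths, and its \emph{order} is their number. Two linkages are \emph{equivalent} if they join the same pairs of vertices. An \emph{$A$--$B$ linkage} consists of $A$--$B$ paths, that is, possibly trivial paths that meet $A$ exactly in their first vertex and $B$ exactly in their last. A set $Y$ is \emph{well-linked} if for all $A,B\subseteq Y$ with $|A|=|B|$ there is an $A$--$B$ linkage of order $|A|$. The subgraphs in a list are \emph{$W$-disjoint} if no vertex of $W$ is in two of them.

\begin{lemma}\label{lem:flow}
Let $A,B,W\subseteq V(G)$, and let $r\geq0$ and $K\geq1$ be integers. Either $G$ has $K$ $W$-disjoint $A$--$B$ linkages of order $r$, or some set $T$ with $|T\setminus W|<r$ and $|T\cap W|<rK$ meets all $A$--$B$ paths.
\end{lemma}
\begin{proof}
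Give capacity $1$ to the vertices in $W$ and capacity $K$ to all other vertices. If there is no such $T$, then every cut has capacity at least $rK$, so there is an integral flow of value $rK$ from $A$ to $B$. The flows of value $r$ that send at most one unit through each vertex are described by a totally unimodular system. By the integer decomposition property of such systems~\cite{BT}, our flow is a sum of $K$ integral flows of this kind. Each of them contains an $A$--$B$ linkage of order $r$.
\end{proof}

Disjoint subgraphs $H_1,\dots,H_n$ of a linkage $L$ are \emph{aligned} if there are disjoint directed subpaths $Q_1,\dots,Q_r$ of $L$, the \emph{strands}, with the following property. Each $Q_s$ contains disjoint subpaths $Q_s^1,\dots,Q_s^n$, in this order, such that $H_i$ is contained in $Q^i:=\bigcup_sQ_s^i$ and contains the ends of every $Q^i_s$. Note that $r$ is at most the number of components of $H_i$. A \emph{detour at $i$} is a linkage of order $r$ from the first vertices to the last vertices of $Q_1^i,\dots,Q_r^i$ that meets $L$ only in vertices of $Q^i$.

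\begin{lemma}\label{lem:align}
For all $p,w,n$ there is $N$ such that among any $N$ disjoint non-empty subgraphs of a linkage $L$ of order at most $p$, each with at most $w$ components, some $n$ are aligned.
\end{lemma}
\begin{proof}
Assume $n\geq3$, and order $V(L)$ linearly, path by path. By Ramsey's theorem we can choose $H_1,\dots,H_n$ as follows. They have the same number of components $H_i^1<\dots<H_i^u$; the path of $L$ containing $H_i^a$ depends only on $a$; and for $i<j$, the order of $H_i^a$ and $H_j^b$ depends only on $a$ and $b$. In particular, each sequence $(H_i^a)_i$ is monotone. Let $I^a$ be the smallest subpath of $L$ that contains it.

Suppose $I^a$ meets $I^b$, where $a\neq b$. Up to exchanging $a$ with $b$ and reversing the order, we have $H_j^a<H_i^b<H_{j'}^a$ for some $i$ and some $j<j'$. Homogeneity forces $j\leq i\leq j'$. Since $(H_h^a)_h$ is increasing, it then also gives
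\[
H_h^a<H_{h'}^b\quad\text{and}\quad H_h^b<H_{h'}^a\qquad\text{whenever }h<h'.
\]
As $n\geq 3$, the sequence $(H_h^b)_h$ is increasing too, and the displayed relation between $a$ and $b$ is transitive. Hence each component $Q_s$ of $\bigcup_aI^a$ can be directed so that $H_h\cap Q_s$ precedes $H_{h'}\cap Q_s$ for all $h<h'$. Let $Q_s^i$ be the smallest subpath containing $H_i\cap Q_s$.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $H_1,\dots,H_n$ be aligned in $L$ with $r$ strands, where $n\geq r!$, and let $M_1,\dots,M_n$ be disjoint detours at $1,\dots,n$. Then for some non-empty $I\subseteq[n]$, replacing $Q^i$ by $M_i$ for all $i\in I$ yields a linkage equivalent to $L$.
\end{lemma}
\begin{proof}
Each $M_i$ defines a permutation $\sigma_i$ of the strands. Two of the products $\sigma_j\cdots\sigma_1$ with $0\leq j\leq n$ coincide, so the product over some non-empty interval $I$ is the identity.
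\end{proof}

Given a linkage $L$ in $G$, call a vertex \emph{essential} if it belongs to every equivalent linkage. Our next goal is to show that essential vertices cannot form a large well-linked set. We use the grid theorem~\cite{RS5} (graphs of large enough treewidth have any given grid as a minor) and the following two results.

\begin{thm}[Robertson and Seymour~\cite{RS13,RS22}; see also~\cite{KW}]\label{thm:irrelevant}
For every $p$ there is $t(p)$ such that if $L$ is a linkage of order at most $p$ in a graph $G$ of treewidth at least $t(p)$, then some equivalent linkage misses a vertex of $G$.
\end{thm}

\begin{thm}[Marx, Seymour, and Wollan~\cite{MSW}]\label{thm:rooted}
If $Y$ is a well-linked set in $G$ that is large enough in terms of $g$, then $G$ has a model of the $g\times g$ grid in which every branch set of the first row meets $Y$.
\end{thm}

The latter is~\cite[(1.2)]{MSW}, applied to $g$ vertices of $Y$ and to the tangle whose small sides contain at most as many vertices of $Y$ as the order of the separation.

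\begin{lemma}\label{lem:model}
Let $L$ be a linkage of order at most $p$ in $G$. If $G$ has a model of a graph $K$ with an essential vertex in every branch set, then $K$ has treewidth less than $t(p)$.
\end{lemma}
\begin{proof}
In a smallest counterexample, Theorem~\ref{thm:irrelevant} gives an equivalent linkage missing some vertex $v$. If $v$ is in no branch set, delete it. Otherwise $v$, not being essential, has a neighbour in its branch set; contract $v$ into that neighbour. The linkage and the model survive. Linkages of the smaller graph lift to $G$, so essential vertices stay essential. This is a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:essential}
For every $p$ there is $c$ such that if $L$ is a linkage of order at most $p$ in $G$, then no well-linked set of size $c$ consists of essential vertices.
\end{lemma}
\begin{proof}
Let $t=t(p)$ and $m=t+1$. The numbers $q,w,n,N,g,c$ will depend only on $p$, and each is large in terms of the previous ones. Suppose that $Y$ is a well-linked set of $c$ essential vertices. They remain essential in every subgraph that contains a linkage equivalent to $L$.

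First we reduce the treewidth. By Theorem~\ref{thm:rooted}, $G$ contains a model $\Gamma$ of the grid with $m$ rows and $g$ columns, made of one tree for each vertex and one edge for each edge, in which every tree of the first row contains a chosen vertex of $Y$. Call these vertices \emph{marked}. Each column of $\Gamma$ is a tree with at most $2m$ edges to the neighbouring columns, so $\Gamma$ has treewidth less than $q$. Choose $L$ in its equivalence class with the fewest edges outside $\Gamma$, and replace $G$ by $L\cup\Gamma$. Now both ends of every edge outside $\Gamma$ are essential. Suppose $G$ had a model of the $tq\times tq$ grid. Merging its $q\times q$ blocks gives a model of the $t\times t$ grid whose branch sets induce subgraphs of treewidth at least $q$. Each of them contains an edge outside $\Gamma$, contrary to Lemma~\ref{lem:model}. By the grid theorem, $G$ therefore has treewidth less than $w/4$.

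Next we cut $G$ into parts. The boundary $\partial P$ of a part $P$ consists of its vertices that have an edge outside $P$, and its other vertices are interior. Any part can be split into two edge-disjoint parts sharing at most $w/4$ vertices, each keeping in its interior at least a third, less $w/4$, of the interior marked vertices. After $2N-1$ splits the sizes of the boundaries sum to less than $Nw$. So we obtain edge-disjoint parts $P_1,\dots,P_N$ with $|\partial P_i|\leq w$, each with many interior marked vertices. The columns avoiding $\partial P_i$ form at most $w+1$ connected runs. Hence the interior of $P_i$ contains a subgraph $\Gamma_i$ of $\Gamma$ formed by more than $2mw$ consecutive columns. Any two disjoint sets of $m$ marked vertices of $\Gamma_i$ are joined by $m$ disjoint paths in $\Gamma_i$, because fewer than $m$ vertices miss a row and a column of each set.

Let $X=\bigcup_i\partial P_i$. Choose $L$ again, now with $V(L)\cap X$ minimal, and delete $X\setminus V(L)$. The remaining vertices of $X$ are then essential. Discard the parts that have an end of a path of $L$ in their interior, and let $H_i$ be formed by the edges of $L$ in $P_i$. This is a union of at most $w$ paths with ends in $\partial P_i$, it contains all marked vertices of $\Gamma_i$, and it meets at most $w$ other graphs $H_j$. By Lemma~\ref{lem:align} we may assume that $H_1,\dots,H_n$ are disjoint and aligned, with $r\leq w$ strands. The graphs $G_i:=\Gamma_i\cup Q^i$ are disjoint, and $G_i$ meets $L$ only in $Q^i$.

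By Lemma~\ref{lem:switch}, fewer than $r!$ of the graphs $G_i$ contain a detour that misses a marked vertex of $\Gamma_i$. Consider any other $G_i$. Some $Q^i_s$ contains $2m+1$ marked vertices of $\Gamma_i$; let $y$ be the middle one. By Menger's theorem, a set $T\ni y$ of at most $r$ vertices separates the first vertices of $Q^i$ from its last vertices in $G_i$. It consists of exactly one vertex from each path of $Q^i$. There are $m$ disjoint paths in $\Gamma_i$ from the marked vertices before $y$ to those after $y$, and each must meet $T$. So $\Gamma_i$ meets at least $m$ paths of $Q^i$. Extend the paths it meets to a partition of their component of $G_i$ into connected sets. This gives a model of a connected graph whose vertices are at least $m$ of the strands.

Since $n$ is large, $m$ indices $i$ give the same connected graph. Joining their models along the strands, we obtain a model of the Cartesian product of this graph with a path on $m$ vertices. The product has treewidth at least $m-1=t$, since the unions of a row and a column form a bramble of order at least $m$. Every branch set contains an end of some $Q^i_s$, which lies in $X$ and is essential. This contradicts Lemma~\ref{lem:model}.
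\end{proof}

\begin{cor}\label{cor:essential}
For every graph $\pi$ there is $c(\pi)$ with the following property. If $L$ is a subdivision of $\pi$ in $G$ and $Y$ is a well-linked set of size at least $c(\pi)$, then some subdivision of $\pi$ with the same branch vertices misses a vertex of $Y$.
\end{cor}
\begin{proof}
Replace each branch vertex of degree $d\geq2$ in $L$ by $d$ twins, so that $L$ becomes a linkage. Apply Lemma~\ref{lem:essential} to $Y$ minus the branch vertices.
\end{proof}

\section{Proof of the main theorem}\label{sec:limit}

Suppose that Theorem~\ref{thm:main} fails for some $J$ and $k$. Then for every $n$ there is an instance $(G_n,(R_{v,n}),W_n)$ in which the first outcome fails, although any $n$ vertices of $W_n$ are avoided by a rooted $J$-subdivision. By attaching leaves that lie in no root set, we may assume that $G_n$ has no isolated vertices.

Let $(G,(R_v),W)$ be the ultraproduct of these instances along a non-principal ultrafilter on $\mathbb N$. Thus a vertex of $G$ is a sequence of vertices of the graphs $G_n$, where sequences that agree for almost all $n$ are identified. In the same way, a sequence of sets, paths, subgraphs or families of subgraphs defines an \emph{internal} set, path, subgraph or family. Finite sets are internal. We use three standard facts.
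\begin{itemize}
\item Menger's theorem, Theorem~\ref{thm:liu} and the results of Section~\ref{sec:tools} hold for internal graphs, when their numerical parameters are ordinary integers: apply them in each $G_n$.
\item A non-empty internal family of subgraphs has a member with the fewest edges.
\item If an internal family contains $W$-disjoint lists of every finite length, then it contains an infinite one: take in $G_n$ a longest list with at most $n$ terms.
\end{itemize}
Paths and subgraphs of $G$ are internal unless stated otherwise, and `finite' keeps its usual meaning.

A \emph{solution} is a rooted $J$-subdivision in $G$, with its branch vertices labelled by $V(J)$. Every finite subset of $W$ is avoided by a solution. We will find $k$ solutions using each vertex of $W$ at most twice. These give the first outcome in almost every $G_n$, a contradiction.

\paragraph{Pieces and patterns.}
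We view an internal set $P$ of edges also as a subgraph. Its \emph{boundary} $\partial P$ is the set of its vertices that have an edge outside $P$; its other vertices are \emph{interior}. If $\partial P$ is finite, $P$ is a \emph{piece}. Pieces are closed under finite unions, intersections and differences. Pieces are disjoint if they share no edge.

A \emph{pattern} on $P$ is a finite simple graph whose vertices are some vertices of $\partial P$ and some further abstract vertices. Some of its vertices, including all abstract ones, carry distinct labels from $V(J)$. A \emph{realisation} of the pattern is a subdivision of it in $P$ in which its boundary vertices represent themselves, no other vertex of $\partial P$ is used, and a vertex labelled $v$ is represented in $R_v$. The number of patterns on $P$ is bounded in terms of $J$ and $|\partial P|$. We write $L[P]$ for the pattern realised by $L\cap P$. Here $L\cap P$ includes all common vertices, even isolated ones.

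A pattern is \emph{packable} if it has an infinite $W$-disjoint list of realisations. We will often use the following two observations.
\begin{itemize}
\item[(O1)] Let $P$ be partitioned into pieces $P_1,\dots,P_s$. Any union of realisations of $L[P_1],\dots,L[P_s]$ realises $L[P]$. In particular, if every $L[P_i]$ is packable, then so is $L[P]$.
\item[(O2)] If $P'\subseteq P$ are pieces and a finite set $T$ meets all $\partial P$--$\partial P'$ paths in $P$, then some piece $Q$ with $P'\subseteq Q\subseteq P$ has $\partial Q\subseteq T$.
\end{itemize}
For (O2), add to $P'$ all edges of $P\setminus P'$ with an end that can be reached from $\partial P'$ in $(P\setminus P')-T$.

\paragraph{Typical solutions.}
By Zorn's lemma there is a maximal set $\overline Y\supseteq W$ of vertices, not necessarily internal, such that each of its finite subsets is avoided by a solution. Let $Y=V(G)\setminus\overline Y$. Call a family $\mathcal I$ of pieces \emph{consistent} if it is closed under taking subpieces and any finitely many of the conditions
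\[
\text{`$L$ avoids $v$'}\quad(v\notin Y),\qquad\qquad\text{`$L[P]$ is packable'}\quad(P\in\mathcal I)
\]
are satisfied by a common solution $L$. The empty family is consistent, so by Zorn's lemma there is a maximal consistent family. Its members are the \emph{good} pieces, and all other pieces are \emph{bad}.

Fix an ultrafilter on the set of solutions that contains the set defined by each of these conditions. A statement holds for a \emph{typical} solution if it holds on a set in this ultrafilter. By the maximality of $\overline Y$, a given vertex lies in a typical solution if and only if it is in $Y$. For every piece $P$, a typical solution has one particular pattern on $P$, which we denote by $\lambda(P)$. Its boundary vertices are those of $\partial P\cap Y$, and none of them is in $W$.

By maximality, $P$ is good if and only if $\lambda(Q)$ is packable for all pieces $Q\subseteq P$. Hence single edges are good, and by (O1) finite unions of good pieces are good.

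An \emph{atom} is a bad piece that is not the union of two disjoint bad pieces. An atom is \emph{thin} if for some $w$, each of its bad subpieces contains a bad piece with at most $w$ boundary vertices. Otherwise it is \emph{thick}. Finally, a piece $P$ is \emph{free} if $\lambda(P)$ has $k$ realisations that use each vertex of $W$ at most twice. Good pieces are free. The proof rests on three claims.

\begin{claim}\label{clm:partition}
$G$ has a partition into finitely many good pieces and atoms.
\end{claim}
\begin{claim}\label{clm:thin}
Every thin atom is free.
\end{claim}
\begin{claim}\label{clm:thick}
Every thick atom is free.
\end{claim}

Given these claims, partition $G$ into finitely many free pieces. For each $j\in[k]$, take the union of the $j$-th realisations in these pieces. By (O1) we obtain $k$ solutions. They use no boundary vertex in $W$, so every vertex of $W$ is in at most two of them. This proves Theorem~\ref{thm:main}.

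We turn to the claims, starting with two auxiliary ones. Let $c_0=c(J)$.

\begin{claim}\label{clm:cut}
Let $P$ be bad, let $F$ be a finite set of vertices, and let $X\subseteq\partial P\setminus F$. If $X$ is not well-linked in $P-F$, then there are a bad piece $P'\subseteq P$, a set $B\subseteq X$ and a set $T$ such that $|T|<|B|$ and $\partial P'\subseteq(\partial P\setminus B)\cup T\cup F$.
\end{claim}
\begin{proof}
By Menger's theorem there are $A,B\subseteq X$ and $T$ with $|T|<|A|=|B|$ such that $T\cup F$ separates $A$ from $B$ in $P$. So $P$ splits into two pieces whose common vertices lie in $T\cup F$, one avoiding $B\setminus T$ and the other avoiding $A\setminus T$. At least one of them is bad.
\end{proof}

\begin{claim}\label{clm:few}
Every bad piece contains a bad piece $P$ with $|\partial P\cap Y|<c_0$.
\end{claim}
\begin{proof}
Choose a bad subpiece $P$ with $X:=\partial P\cap Y$ smallest. By the maximality of $\overline Y$, there is a finite $F\subseteq\overline Y$ such that every solution in $G-F$ contains all of $X$. There is a solution in $G-F$, and by Claim~\ref{clm:cut} the set $X$ is well-linked in $G-F$. So $|X|<c_0$ by Corollary~\ref{cor:essential}.
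\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:partition}]
A piece with no such partition splits into two bad pieces, one of which again has no such partition. So if the claim fails, there are infinitely many disjoint bad pieces. Take $P_1,\dots,P_N$ among them, with $N$ large in terms of $J$. By Claim~\ref{clm:few} we may assume that $|\partial P_i\cap Y|<c_0$.

Since $P_i$ is bad, there is a finite set $\mathcal C_i$ of conditions that no solution satisfies. Each of them asks that a vertex outside $Y$ be avoided, or that the pattern on a good piece or on a subpiece of $P_i$ be packable. Let $F$ be the set of vertices occurring in $\mathcal C_1,\dots,\mathcal C_N$. Partition $G$ into finitely many pieces, called \emph{cells}, so that each $P_i$ and each piece occurring in these conditions is a union of cells. Take a solution $L$ that avoids $F$ and has $L[C]=\lambda(C)$ for all cells $C$.

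Let $H_i$ be formed by the edges of $L$ in $P_i$. Discard the boundedly many indices for which $H_i$ or the interior of $P_i$ contains a branch vertex. Each remaining $H_i$ is non-empty, as $P_i$ would otherwise be good. It is a union of fewer than $c_0$ paths with ends in $\partial P_i\cap Y$, and it meets fewer than $c_0$ other graphs $H_j$. Apply Lemma~\ref{lem:align} to the linkage obtained from $L$ by deleting the branch vertices. We may thus assume that $H_1,\dots,H_n$ are disjoint and aligned, where $n=c_0!$.

Direct the paths of $H_i$ along the strands, and let $A_i$ and $B_i$ be the sets of their first and last vertices. For every finite $F'\subseteq W$, a typical solution provides an $A_i$--$B_i$ linkage of order $|A_i|$ that avoids $F'$ and lies in
\[
P_i-F-(\partial P_i\setminus V(H_i)).
\]
By Lemma~\ref{lem:flow}, this graph has an infinite $W$-disjoint list of $A_i$--$B_i$ linkages of order $|A_i|$. Infinitely many of them have the same patterns on all cells in $P_i$. Let $H_i'$ be one of those. Then $H_i'[C]$ is packable for each cell $C\subseteq P_i$.

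Replacing $H_i$ by $H_i'$ in $Q^i$ gives a detour at $i$, together with some cycles that we discard. These detours are disjoint and avoid the branch vertices. Lemma~\ref{lem:switch} gives a non-empty set $I$ and a new solution $L'$, which avoids $F$. If a cell $C$ lies in $P_i$ for some $i\in I$, then $L'[C]$ consists of a subgraph of $H_i'[C]$ and isolated boundary vertices in $Y$, so it is packable. For every other cell, $L'[C]$ is a subgraph of $\lambda(C)$, so it is packable if $C$ is good. By (O1), $L'$ satisfies $\mathcal C_i$ for each $i\in I$; contradiction.
\end{proof}

In the next two sections we fix an atom $P_0$, and all pieces are subpieces of $P_0$. If $P$ is bad then $P_0\setminus P$ is good. Hence the intersection of two bad pieces is bad. Deleting finitely many edges from a bad piece also leaves it bad. Call a vertex \emph{persistent} if it belongs to every bad piece. We obtain:
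\begin{itemize}
\item[(O3)] For every finite set $Z$ of vertices, every bad piece contains a bad piece $P$ such that all vertices of $Z\cap V(P)$ are persistent and lie in $\partial P$. The subpieces of $P$ inherit this property.
\end{itemize}

\section{Thin atoms}\label{sec:thin}

Suppose that $P_0$ is thin. Let $r$ be least such that, for some $w$, every bad piece contains a bad piece $P$ with $|\partial P|\leq w$ and $|\partial P\setminus W|\leq r$. Fix such a $w$, and call these pieces \emph{narrow}. By (O3) there are at most $w$ persistent vertices. We first show that the difficult portion of a solution can be moved out of a small bad piece.

\begin{claim}\label{clm:event}
For every bad piece $P$ there are a narrow piece $P'\subseteq P$ and a realisation $M$ of $\lambda(P)$ such that
\begin{itemize}
\item[(a)] all vertices of $\partial P$ and all labelled vertices of $M$ that lie in $P'$ are persistent, and
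\item[(b)] $M$ avoids $\partial P'\cap W$, and $M[P']$ has $k$ $W$-disjoint realisations.
\end{itemize}
\end{claim}
\begin{proof}
Let $K$ be large in terms of $J$, $k$ and $w$. Consider the pieces $Q\subseteq P$ with $|\partial Q|\leq w$ for which $\lambda(P)$ has $K$ realisations such that every vertex of $W$ used twice or more is interior to $Q$. This family is internal. It contains every narrow $Q\subseteq P$, since $P\setminus Q$ is then good. Take a member $Q$ with the fewest edges, together with its $K$ realisations. Every bad piece properly contains a narrow one, so $Q$ is good and $P\setminus Q$ is bad.

By (O3) there is a narrow $P'\subseteq P\setminus Q$ that satisfies (a) for all $K$ realisations. Their intersections with $P'$ are $W$-disjoint. At most $w$ of them meet $\partial P'\cap W$, and $k$ of the others have the same pattern on $P'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:thin}]
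Let $K=k\cdot r!$. By the minimality of $r$, some bad piece contains no bad piece $Q$ with
\begin{equation}\label{eq:small}
|\partial Q\setminus W|<r\quad\text{and}\quad|\partial Q|\leq r+rK+2w.
\end{equation}
Inside it, choose a narrow piece $P_1$ that has all persistent vertices on its boundary and contains no other vertex of $\partial P_0$. Applying Claim~\ref{clm:event} repeatedly, we obtain narrow pieces $P_1\supseteq P_2\supseteq\cdots$ and realisations $M_i$ of $\lambda(P_i)$. Let $D_i=P_i\setminus P_{i+1}$ and $X_i=\partial P_i\setminus W$, so $|X_i|=r$.

Apply Lemma~\ref{lem:flow} to $X_i$ and $X_{i+1}$ in $P_i-(W\cap(\partial P_i\cup\partial P_{i+1}))$. By (O2), its second outcome would give a bad piece satisfying~\eqref{eq:small}. So there are $K$ $W$-disjoint $X_i$--$X_{i+1}$ linkages of order $r$, all with their edges in $D_i$. Keep $k$ of them that induce the same bijection $X_i\to X_{i+1}$, and identify all the sets $X_i$ along these bijections. The persistent vertices in $X_i$ are exactly the trivial paths of these linkages.

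The sets of non-persistent vertices of $X_1,X_2,\dots$ are disjoint. So for all but finitely many $i$, no such vertex is labelled in $\lambda(P_i)$. Among these indices choose $i_1<\dots<i_k$ for which the pair of patterns $(\lambda(P_i),M_i[P_{i+1}])$ is the same under our identification. Take $k$ $W$-disjoint realisations of $\lambda(P_0\setminus P_{i_1})$, and likewise of $M_{i_k}[P_{i_k+1}]$. For $j\in[k]$, let $L_j$ be the union of
\begin{itemize}
\item the $j$-th realisation of each of these two patterns,
\item the graph $M_{i_j}\cap D_{i_j}$, and
\item the $j$-th linkage in $D_i$, for every $i\neq i_j$ with $i_1\leq i\leq i_k$.
\end{itemize}
Contract the paths of these linkages in $L_j$. By the choice of the indices and (O1), the result is a subdivision of $\lambda(P_0)$, up to isolated vertices. A vertex arising from a non-trivial path is unlabelled and not in $\partial P_0$, so it has degree $0$ or $2$. Hence $L_j$ itself contains a realisation of $\lambda(P_0)$.

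A vertex of $W$ is in at most one of the graphs $M_{i_j}\cap D_{i_j}$, and in at most one of all the other graphs listed. So $P_0$ is free.
\end{proof}

\section{Thick atoms}\label{sec:thick}

This section proves Claim~\ref{clm:thick}. Suppose that $P_0$ is thick and not free, and let $\pi=\lambda(P_0)$. Let $S$ be the set of persistent vertices in $Y$. By (O3) and Claim~\ref{clm:few} we have $|S|<c_0$.

Call a bad piece \emph{tight} if every bad piece properly contained in it has a larger boundary. By Claim~\ref{clm:cut}, the boundary of a tight piece is well-linked in that piece.

\begin{claim}\label{clm:tight}
Every bad piece $P$ contains a tight piece.
\end{claim}
\begin{proof}
Let $r$ be the least size of the boundary of a bad subpiece of $P$. By thickness there is a bad $Q\subseteq P$ with $|\partial Q|>2r$ that has no bad subpiece with a smaller boundary. Consider a piece $B\subseteq P$ with $|\partial B|\leq r$.

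If $B$ is bad, then so is $Q\cap B$, whose boundary lies in $(\partial Q\cap V(B))\cup\partial B$. Hence $|\partial Q\setminus V(B)|\leq r$. If $B$ is good, then $Q\setminus B$ is bad, and its boundary lies in $(\partial Q\setminus V(B))\cup\partial B$. Hence $|\partial Q\setminus V(B)|>r$. So the bad pieces $B\subseteq P$ with $|\partial B|\leq r$ form an internal family. A member with the fewest edges is tight.
\end{proof}

\paragraph{Tasks.}
We next put Theorem~\ref{thm:liu} in a convenient form. Let $P$ be a piece with $S\subseteq\partial P$ and with no edge between vertices of $S$. A \emph{task} on $P$ consists of a pattern $\sigma$ on $P$ and a set $T_x\subseteq\partial P\setminus S$ for each boundary vertex $x\notin S$ of $\sigma$. An \emph{answer} is a subdivision of $\sigma$ in $P$ such that
\begin{itemize}
\item the vertices of $S\cap V(\sigma)$ represent themselves, each other boundary vertex $x$ is represented in $T_x$, and a vertex labelled $v$ is represented in $R_v$;
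\item all its vertices in $\partial P$ belong to $S\cap V(\sigma)$ or to some $T_x$.
\end{itemize}
A task is \emph{solved} if it has $k$ answers such that every vertex outside $S$ is in at most two of them, and each $x$ as above has $k$ distinct representatives.

An unsolved task has a \emph{blocker}: a subset of $V(P)\setminus S$ that meets all answers and whose size is bounded in terms of $k$ and $|V(\sigma)|$. Indeed, delete the forbidden boundary vertices, and split each vertex of $S$ into leaves, one for each incident edge, both in $P$ and in $\sigma$. The answers are now rooted subdivisions. Apply Theorem~\ref{thm:liu} with $(|V(\sigma)|+1)k$ in place of $k$. In a packing, each answer shares a representative with at most $|V(\sigma)|$ others, so the task would be solved. In a hitting set, we replace each new leaf by its neighbour.

Fix a blocker for each of the finitely many unsolved tasks on $P$, and let $Z(P)$ be the union of these blockers and $\partial P$. Let $Z(P_0)=\partial P_0$.

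\paragraph{Tracks.}
By (O3) and Claims~\ref{clm:few} and~\ref{clm:tight}, there are tight pieces $P_1\supseteq P_2\supseteq\cdots$ such that $S\subseteq\partial P_1$, no edge of $P_1$ joins two vertices of $S$, and for all $i\geq0$:
\begin{itemize}
\item[(P1)] all vertices of $Z(P_i)\cap V(P_{i+1})$ are persistent and lie in $\partial P_{i+1}$;
\item[(P2)] some piece between $P_{i+1}$ and $P_i$ has fewer than $c_0$ boundary vertices in $Y$.
\end{itemize}
Let $X_i=\partial P_i$ and $D_i=P_i\setminus P_{i+1}$. The \emph{height} of a vertex $v$ of $P_0$ is $\sup\{i:v\in V(P_i)\}$. By (P1), the vertices of $(X_i\cap Y)\setminus S$ have height exactly $i$.

Let $\Pi$ be the countable graph $\bigcup_{i\geq0}\lambda(D_i)$. Call a vertex of $\Pi$ \emph{special} if it is labelled or lies in $X_0\cup S$. There are finitely many special vertices and they have finite degree. All other vertices have degree $2$, and every cycle contains a special vertex. Moreover, $\Pi$ has fewer than $c_0$ disjoint rays. Otherwise, for large $i$, a typical solution would contain $c_0$ disjoint paths from outside $P_i$ to $P_{i+1}$, contrary to (P2). It follows that there are disjoint rays $\rho_1,\dots,\rho_m$ without special vertices, where $0\leq m<c_0$, that cover all but finitely many vertices and edges of $\Pi$. Choose $\ell_0\geq1$ such that these rays start at height less than $\ell_0$ and contain all of $\lambda(D_i)$, apart from isolated vertices in $S$, for every $i\geq\ell_0-1$. Then each $\rho_s$ meets $X_i$ for all $i\geq\ell_0$.

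Let $c=c(\pi)$ and $n=3c$, and let $N$ be large in terms of $J$, $k$ and $n$. Each $D_i$ is good, so $\lambda(D_i)$ has $N$ $W$-disjoint realisations. For $j\in[N]$, let $\Phi_j$ be the union over all $i$ of the $j$-th one. The graphs $\Phi_j$ are $W$-disjoint subdivisions of $\Pi$. We call the subdivisions of $\rho_1,\dots,\rho_m$ in them \emph{tracks}. Along a track, the height changes by at most one at each step and tends to infinity. Write $i\ll i'$ if $i<i'$ and on every track all vertices of height at most $i$ precede all vertices of height at least $i'$. For each $i$, this holds for all large $i'$.

\paragraph{Teeth.}
Suppose $m\geq1$; if $m=0$ there will be no teeth. For each $i\geq\ell_0$ choose a vertex $x_{i+1}\in X_{i+1}$ on $\rho_s$, where $s\equiv i\pmod m$. It has height $i+1$ and is not in $X_i$. There is an $X_i$--$X_{i+1}$ linkage of order $|X_i|$ in $P_i-x_{i+1}$. Otherwise, Menger's theorem and (O2) would give a set $T\ni x_{i+1}$ with $|T|\leq|X_i|$ and a bad piece $Q\subseteq P_i$ with $\partial Q\subseteq T$. By tightness $Q=P_i$, and so $T=X_i$, a contradiction.

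These linkages concatenate to disjoint paths or rays. We call the one starting at $x_{i+1}$ a \emph{tooth of $\rho_s$}. Thus each $\rho_s$ has infinitely many teeth, and their first vertices lie on all $N$ tracks of $\rho_s$. Teeth are pairwise disjoint, and the height is non-decreasing along each of them. A tooth starting at height $i$ has exactly one vertex in $X_l$ if $l\geq i$, and none if $l<i$. In particular, teeth avoid $X_0\cup S$.

The graphs $\Phi_j$ and the teeth need not be internal. However, their parts outside any one $P_l$ are, and we only build subgraphs from such parts.

\paragraph{Collecting blockers.}
We proceed in stages $a=1,\dots,n$. We maintain a set $I\subseteq[N]$, initially $[N]$, and sets of teeth. In stage $a$ we make the following choices.
\begin{itemize}
\item Choose $\alpha_a$ with $\ell_{a-1}\ll\alpha_a$. For each $s\in[m]$, choose a set $\mathcal T_{a,s}$ of $N$ teeth of $\rho_s$ that start at height at least $\alpha_a$. These are the teeth \emph{of stage $a$}.
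\item Choose $\beta_a\geq\alpha_a$ so that these teeth start at height at most $\beta_a$. Take it so large that whenever a tooth of stage at most $a$ meets a track at height at least $\alpha_a$, it meets the same track at a height in $[\alpha_a,\beta_a]$.
\item Choose $\ell_a$ with $\beta_a\ll\ell_a$.
\end{itemize}

A \emph{selection} consists of an index $j\in I$ and one tooth from each $\mathcal T_{b,s}$ with $b\leq a$. A realisation $M$ of $\pi$ \emph{follows} the selection if outside $P_{\ell_a}$ it uses only $\Phi_j$ and the selected teeth, and each of its vertices in $X_{\ell_a}$ lies in $S$ or on a selected tooth. The \emph{type} of the selection is the set of patterns $M[P_{\ell_a}]$ of the realisations following it, where the boundary vertex on the tooth from $\mathcal T_{b,s}$ is recorded only as $(b,s)$. The number of types is bounded in terms of $J$ and $n$.

By the product Ramsey theorem, we can shrink $I$ and the sets $\mathcal T_{b,s}$ so that all selections have the same type. As $N$ is large and there are only $n$ stages, the sets remain larger than any bound that we prescribe in terms of $J$, $k$ and $n$. Each pattern $\sigma$ in the common type defines a task on $P_{\ell_a}$, in which $T_{(b,s)}$ consists of the vertices of $X_{\ell_a}$ on the teeth in $\mathcal T_{b,s}$.

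\begin{claim}\label{clm:unsolved}
None of these tasks is solved.
\end{claim}
\begin{proof}
Suppose that $k$ answers solve the task of $\sigma$. Choose $k$ selections, with no index or tooth in common, such that the $h$-th one contains the teeth through the representatives in the $h$-th answer. Each selection is followed by a realisation of $\pi$ with pattern $\sigma$ on $P_{\ell_a}$. Replace its part in $P_{\ell_a}$ by the corresponding answer. The part that we keep meets $X_{\ell_a}$ only in vertices of $\sigma$, and the answer avoids $X_0\setminus S$. So we again get a realisation of $\pi$.

A vertex of $W$ in $P_{\ell_a}$ is in at most two answers. A vertex of $W$ outside $P_{\ell_a}$ is in at most one $\Phi_j$ and on at most one tooth. Hence $P_0$ is free; contradiction.
\end{proof}

Let $Z_a\subseteq Z(P_{\ell_a})\setminus S$ be the union of the blockers of these tasks. Its size is bounded in terms of $J$, $k$ and $n$. This ends stage $a$.

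\paragraph{A well-linked set that cannot be avoided.}
After stage $n$, every $\mathcal T_{a,s}$ still has more than $|Z_1|+\dots+|Z_n|$ teeth. So we can fix a selection, with index $j$ say, whose teeth avoid $Z_1\cup\dots\cup Z_n$. Choose $\ell=\alpha_{n+1}$ with $\ell_n\ll\ell$. Let $G'$ be the union of $P_\ell$ and the parts of $\Phi_j$ and of the selected teeth outside $P_\ell$, minus the vertices of $X_\ell$ that are neither in $Y$ nor on a selected tooth. Note that $G'$ avoids $X_0\setminus Y$.

Let $U_a$ be the set of vertices of $G'$ in $Z_a\cup X_{\ell_a}$ that are neither in $S$ nor on a selected tooth. A vertex of $U_a$ with height more than $\ell_a$ would, by (P1), be persistent and lie in $X_\ell\setminus Y$, so it would have been deleted. Thus $U_a$ consists of vertices of height exactly $\ell_a$ on the tracks of $\Phi_j$.

The part of $\Phi_j$ outside $P_\ell$, together with any realisation of $\lambda(P_\ell)$, is a realisation of $\pi$ in $G'$. Among the subdivisions of $\pi$ in $G'$ with the same branch vertices, choose $L$ such that $U:=V(L)\cap\bigcup_aU_a$ is minimal. Delete the other vertices of $\bigcup_aU_a$ from $G'$. Now every subdivision of $\pi$ in $G'$ with these branch vertices contains $U$.

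The set $U$ meets every $U_a$. Otherwise $L$ would follow our selection at stage $a$, and $L\cap P_{\ell_a}$ would be an answer to one of the tasks of that stage that avoids $Z_a$.

\begin{claim}\label{clm:paths}
There are $c$ disjoint $U$--$X_\ell$ paths in $G'$.
\end{claim}
\begin{proof}
Let $B$ be a set of fewer than $c$ vertices. We find a walk from $U$ to $X_\ell$ in $G'-B$. Each height lies in at most two of the open intervals $(\ell_{a-1},\alpha_{a+1})$, and each vertex is on at most one tooth. Since $n=3c$, there is a stage $a$ such that $B$ avoids the teeth of stage $a$ and has no vertex with height in $(\ell_{a-1},\alpha_{a+1})$.

Start at a vertex $z\in U\cap U_a$. Follow its track backwards to the first vertex $u$ that is on a selected tooth or has height $\beta_a$. Since $\ell_a\ll\alpha_{a+1}$, all heights on the way lie in $[\beta_a,\alpha_{a+1})$. The vertices before $u$ are not branch vertices, and they have no edges in $G'$ other than those of the track. So this subpath belongs to $L$, and hence to $G'$.

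If $u$ is on a selected tooth, then that tooth has stage at most $a$, because $u$ has height less than $\alpha_{a+1}$. By the choice of $\beta_a$, it meets the same track in a vertex $u'$ with height in $[\alpha_a,\beta_a]$. Follow the tooth from $u$ to $u'$; the heights on the way lie between those of $u$ and $u'$. If $u$ is on no selected tooth, let $u'=u$.

From $u'$, follow the track to the first vertex of its selected tooth of stage $a$. Both ends of this subpath have height in $[\alpha_a,\beta_a]$. Since $\ell_{a-1}\ll\alpha_a$ and $\beta_a\ll\ell_a$, all its heights lie in $(\ell_{a-1},\ell_a)$, so none of its vertices was deleted. Finally, follow that tooth to $X_\ell$. The whole walk avoids $B$.
\end{proof}

The paths from Claim~\ref{clm:paths} meet $P_\ell$ only in their last vertices. The set $X_\ell$ is well-linked in $P_\ell$. Its remaining vertices are still well-linked in $P_\ell\cap G'$, as one sees by adding the deleted ones to both of the sets to be linked. Therefore the first vertices of the $c$ paths form a well-linked set in $G'$. This set is contained in $U$, which contradicts Corollary~\ref{cor:essential}. The proof of Claim~\ref{clm:thick}, and hence of Theorem~\ref{thm:main}, is complete.\qed

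\section{Open problems}\label{sec:open}

Our proof uses compactness and gives no explicit bounding function. When $J$ is a fixed cycle, the bound $O(k\log k)$ holds even for edge-disjoint packings~\cite{CJU}.

\begin{question}
Does Theorem~\ref{thm:edge} hold with a bounding function that is polynomial in $k$? Does $O(k\log k)$ suffice for the expansions of a planar graph $J$?
\end{question}

We have not settled the integral problem.

\begin{question}[\cite{RST,BHJ21,CJU}]
For which planar graphs $J$ can the $k$ expansions in Theorem~\ref{thm:edge} be taken edge-disjoint?
\end{question}

The proof does say where to look. If $J$ is planar, then graphs without $k$ edge-disjoint $J$-expansions have bounded treewidth. They have no large well-linked sets, so all atoms are thin. An edge is then used twice for only one reason: in a chain as in Section~\ref{sec:thin}, the private layer of one expansion is crossed by the linkages of the others. To answer the question, one needs to understand for which $J$ this overlap can be forced.

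\end{document}
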